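\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\Ob}{\overline{\Omega}}

\numberwithin{equation}{section}

\begin{document}

\title[Cloud Tomography]{Cloud Tomography with a Single Solar Illumination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cloud tomography seeks the extinction coefficient of a three-dimensional cloud from images of the sunlight that it scatters. We study this inverse problem for the stationary radiative transport equation with all orders of scattering, a known albedo and phase function, and one fixed position of the sun. We show that every smooth extinction coefficient outside a closed set of infinite codimension is determined, among all smooth coefficients, by the light leaving in directions in any neighbourhood of the closed upper hemisphere. The determination is Lipschitz stable, and there is no restriction on the optical thickness. With five generic wavelengths, uniqueness holds for every smooth coefficient.
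\end{abstract}

\maketitle

\section{Introduction}

Sunlight which enters a cloud is usually scattered many times before it leaves. The goal of passive cloud tomography is to recover the interior of the cloud from images of this light taken from many directions. The method has been developed numerically for more than a decade \cite{MCB, Lev, Lov, Hyb}, and the same problem arises in inverse rendering \cite{CheLi}. Its distinguishing feature is that the observer cannot choose the illumination. There is a single source, which is steady, has a single direction, and covers the whole medium.

To set up the problem, let $\Omega \subset \R^3$ be bounded, open and convex. The unknown extinction coefficient $\sigma$ belongs to
\[
\M = \{ \sigma \in C^{\infty}(\R^3) : \sigma \geq 0, \ \operatorname{supp} \sigma \subset \Ob \},
\]
which carries the $C^\infty$ topology. Sunlight travels in the direction $\theta_0 \in S^2$, and its unscattered part has intensity
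\[
E(x) = \exp\Big( -\int_0^\infty \sigma(x - t\theta_0)\, dt \Big).
\]
The scattered radiance $u(x,\theta)$ obeys the radiative transport equation (RTE)
\begin{equation}\label{RTE}
\theta \cdot \nabla u + \sigma u = \sigma (Pu + p_0 E) \quad \text{on } \R^3 \times S^2,
\end{equation}
where
\[
Pu(x,\theta) = \int_{S^2} p(x,\theta,\theta') u(x,\theta')\, d\theta', \qquad p_0(x,\theta) = p(x,\theta,\theta_0).
\]
It has zero incoming values, meaning that $u(x - t\theta,\theta) = 0$ for large $t$. The camera records
\[
I_\sigma(x,\theta) = \lim_{t \to \infty} u(x + t\theta, \theta),
\]
a function on the manifold of oriented lines, for $\theta$ in an open set $V \subset S^2$. The kernel $p$ is the product of the single scattering albedo and the phase function, and is taken to be known. We make the following assumptions throughout.

\begin{description}
\item[Scattering condition] The kernel $p$ is smooth and positive, and
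\[
\int_{S^2} p(x,\theta,\theta')\, d\theta' \leq 1.
\]
\item[Viewing condition] There is a unit vector $\nu$ such that
\begin{equation}\label{Admissible}
\theta_0 \cdot \nu < 0 \quad \text{and} \quad \{ \theta \in S^2 : \theta \cdot \nu \geq 0 \} \subset V.
\end{equation}
\end{description}

The first condition allows isotropic, Rayleigh and Henyey--Greenstein scattering, with or without absorption. For the second, one may think of $\nu$ as the upward vertical. We call every $\nu$ satisfying \eqref{Admissible} \emph{admissible}; these vectors form an open set. The shadow of the cloud is not measured.

The basic question is whether $I_\sigma$ determines $\sigma$. We are not aware of an earlier uniqueness theorem for this problem. The standard theory of stationary inverse transport uses infinitely many sources and isolates singular parts of the response \cite{ChoSte, BalJol, Chu}; see \cite{Bal} for a survey. Other approaches use incoming data with designed jumps \cite{AKP, CheKaw}, or a moving source \cite{KLNY}. Here the source is fixed and $I_\sigma$ is smooth, so there are no singularities to isolate. The single measurement theorems of \cite{KliPam, MacYam, Aco} concern the time-dependent equation and rely on a nonvanishing initial state. The generic uniqueness theorem of \cite{SteUhl} is stationary, but recovers a source in a known medium.

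Our main result answers the question for generic clouds.

\begin{theorem}\label{Main}
There is an open and dense set $\G \subset \M$ with the following property. If $\sigma \in \G$, $\ts \in \M$, and $I_\sigma = I_{\ts}$ on all lines with direction in $V$, then $\sigma = \ts$.

The complement of $\G$ has infinite codimension. That is, if $\sigma_a \in \M$ depends smoothly on a parameter $a$ in a compact manifold of any dimension, then there are arbitrarily small $\phi \in \M$ such that $\sigma_a + \phi \in \G$ for every $a$.
\end{theorem}

Thus the uniqueness is global: the cloud may be arbitrarily thick, and $\ts$ need not be generic or close to $\sigma$.

We add some comments on the statement. The set $\G$ is defined in Section 3 by two explicit conditions on the radiance, and it contains all optically thin clouds. Each $\sigma \in \G$ also satisfies a Lipschitz stability estimate, given in Theorem \ref{Stability}. On the other hand, we do not know whether Theorem \ref{Main} holds with $\G$ replaced by all of $\M$. We can remove the exceptional set if the medium is observed at several wavelengths, at which its extinction coefficients are known multiples $c_j \sigma$ of one density.

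\begin{theorem}\label{Colours}
Let $\sigma \in \M$. For almost every $(c_1, \dots, c_5) \in (0,\infty)^5$, the only $\ts \in \M$ such that $I_{c_j \ts} = I_{c_j \sigma}$ for $j = 1, \dots, 5$, on all lines with direction in $V$, is $\ts = \sigma$.
\end{theorem}

The difference of two data sets is, to leading order, a weighted X-ray transform of $\ts - \sigma$. For positive weights, such transforms are inverted in $\R^3$ by slicing the support into small planar pieces \cite{MarQui, Fin}. Our weight can vanish, and our slices are coupled by shadowing and multiple scattering. The closest earlier work is that of Stefanov \cite{Ste} on the planar attenuated X-ray transform, where there is no scattering. He combines the two orientations of each line to obtain an operator of real principal type, and deduces injectivity for small supports. We use this combination to eliminate the shadowing term.

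The argument is arranged as follows. Section 2 derives a linear system for the difference of two solutions. Section 3 defines $\G$, proves that it is generic, and selects a good plane touching the support of $\ts - \sigma$. Section 4 contains the estimates near this plane, and Section 5 combines them to prove uniqueness and stability.

\section{The Difference System}

Let
\[
T_\sigma \varphi(x,\theta) = \int_0^\infty \exp\Big( -\int_0^t \sigma(x - s\theta)\, ds \Big) \varphi(x - t\theta, \theta)\, dt.
\]
In terms of $J = Pu + p_0 E$, equation \eqref{RTE} reads
\[
u = T_\sigma(\sigma J), \qquad (1 - K_\sigma) J = p_0 E, \qquad \text{where } K_\sigma J = P T_\sigma(\sigma J).
\]
Fix a closed ball $\mathcal{B}$ containing $\Ob$ in its interior, and write $C^j = C^j(\mathcal{B} \times S^2)$.

\begin{prop}\label{Forward}
For $\sigma \in \M$ and $j \geq 0$, the operator $1 - K_\sigma$ is invertible on $C^j$. Hence \eqref{RTE} has a unique continuous solution. It is smooth, it satisfies $J > 0$, and $u, J \in C^j$ depend analytically on $\sigma$ in the $C^j$ norm.
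\end{prop}

\begin{proof}
We have $T_\sigma \sigma \leq \gamma$, where $\gamma = 1 - \exp(-\|\sigma\|_\infty \operatorname{diam} \Omega) < 1$. By the scattering condition and the product rule,
\[
\|\partial_x^\alpha K_\sigma J\|_\infty \leq \gamma \|\partial_x^\alpha J\|_\infty + C \sum_{|\beta| < |\alpha|} \|\partial_x^\beta J\|_\infty .
\]
So for small $\varepsilon$, $K_\sigma$ is a contraction in the norm $\sum_{|\alpha| \leq j} \varepsilon^{|\alpha|} \|\partial_x^\alpha J\|_\infty$. This norm controls $\|K_\sigma J\|_{C^j}$, since angular derivatives fall on $p$. Therefore the Neumann series converges in $C^j$, and it preserves positivity. Finally, $E$, $T_\sigma \sigma$ and $K_\sigma$ depend analytically on $\sigma$.
\end{proof}

The central quantity in what follows is the weight
\[
R = J - u, \qquad \text{which satisfies} \quad \theta \cdot \nabla u = \sigma R.
\]
It is negative wherever the radiance decreases along a ray.

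Let $\tilde{u}$ and $\tilde{E}$ correspond to a second coefficient $\ts \in \M$. Put $f = \ts - \sigma$, $w = \tilde{u} - u$ and $h = \tilde{E} - E$. Subtracting the equations gives
\begin{equation}\label{System}
\begin{split}
(\theta_0 \cdot \nabla + \ts) h &= -E f, \\
(\theta \cdot \nabla + \ts) w &= R f + \ts (Pw + p_0 h),
\end{split}
\end{equation}
with zero incoming values. Here $E$ and $R$ depend only on $\sigma$.

From now on we view \eqref{System} as a linear system in which $f$ is any function supported in $\Ob$. If $f$ is smooth, then Proposition \ref{Forward} applied to $\ts$ shows that the system has a unique continuous solution, which is smooth. When $\ts = \sigma$, the system is the linearization of \eqref{RTE}.

Introduce the integrating factor $\mu(x,\theta) = \exp \int_0^\infty \ts(x - t\theta)\, dt$, and set
\begin{equation}\label{Source}
g = \ts h, \qquad q = \mu \ts Pw, \qquad S = \mu R f + \mu p_0 g + q.
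\end{equation}
These functions vanish for $x \notin \Ob$. The term $g$ describes the change in shadowing, and $q$ describes multiple scattering. Since $\theta \cdot \nabla (\mu w) = S$,
\begin{equation}\label{WFormula}
\mu w(x,\theta) = \int_0^\infty S(x - t\theta, \theta)\, dt.
\end{equation}
Write $\X S(x,\theta) = \int_\R S(x + t\theta,\theta)\, dt$. In the case $f = \ts - \sigma$, we obtain
\begin{equation}\label{Data}
\X S = e^{\X \ts} (I_{\ts} - I_\sigma).
\end{equation}

\section{Nondegenerate Media}

A line can be observed from either end, so the difficulty lies at points where the weight vanishes for both orientations. Define
\[
r_\pm(x,\theta) = \frac{R(x,\pm\theta)}{p_0(x,\pm\theta)}, \qquad W = r_+ - r_- .
\]
We say that $\sigma$ is \emph{nondegenerate} for the unit vector $\nu$ if the following two conditions hold at every $(x,\theta)$ with $x \in \Ob$, $\theta \perp \nu$ and $r_+ = r_- = 0$.

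\begin{description}
\item[Finite order condition] For each unit vector $\omega \perp \theta$, one of the first four derivatives of $\alpha \mapsto W(x, \theta \cos\alpha + \omega \sin\alpha)$ is nonzero at $\alpha = 0$.
\item[Gradient condition] The spherical gradient $\nabla_\theta W$ and the number $(\nu \times \theta) \cdot \nabla_x W$ are not both zero.
\end{description}

Let $\G$ be the set of $\sigma \in \M$ which are nondegenerate for at least one admissible $\nu$. By compactness and Proposition \ref{Forward}, nondegeneracy is an open condition on $(\sigma,\nu)$, so $\G$ is open. If the line integrals of $\sigma$ are uniformly small, then $R$ is close to $p_0 > 0$, and $\sigma \in \G$.

The equations $r_+ = r_- = 0$ never hold at $x \in \partial\Omega$. Indeed, one of the half-lines from $x$ in the directions $\pm\theta$ misses $\Omega$, and for the corresponding orientation $u = 0$ and $R = J > 0$.

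\subsection{Genericity}

Each of the two conditions says that a smooth map
\begin{equation}\label{Jets}
\Phi : N \to \R^{\dim N + 1}
\end{equation}
has no zeros. For the first, $N$ is the five-dimensional set of triples $(x,\theta,\omega)$, and $\Phi$ consists of $r_+$, $r_-$ and the four derivatives. For the second, $N$ is the four-dimensional set of pairs $(x,\theta)$, and $\Phi$ consists of $r_+$, $r_-$, $(\nu \times \theta) \cdot \nabla_x W$ and the components of $\nabla_\theta W$ along $\nu$ and $\nu \times \theta$.

To move these quantities independently, we use perturbations which oscillate across a chosen ray, so that their scattered contributions average out. Chung, Hoskins and Schotland use this device for boundary sources in \cite[Lemma 5.1]{CHS}.

\begin{lemma}\label{Onto}
Suppose $\sigma > 0$ in $\Omega$. Take finitely many maps $\Phi_i$ of the form \eqref{Jets}, for admissible vectors $\nu_i$. Evaluate them at points with $x_i \in \Omega$ and with pairwise nonparallel directions $\theta_i$. Then the derivative of the resulting list of numbers with respect to $\sigma$, acting on $C_c^\infty(\Omega)$, is surjective.
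\end{lemma}

\begin{proof}
Let $\dot{R}$ be the derivative of $R$ in the direction $f$. If the lemma fails, there is a nontrivial relation
\begin{equation}\label{Relation}
\sum_{i} \big( L_i^+ \dot{R}(x_i,\theta_i) + L_i^- \dot{R}(x_i,-\theta_i) \big) = 0
\end{equation}
for all real, and hence all complex, $f \in C_c^\infty(\Omega)$. Here the $L_i^\pm$ are differential operators. Let $j$ be the highest order present, attained by an operator $L$ at a point which we call $(x,\theta)$. Up to a nonzero factor, the principal part of $L$ there is
\[
(\omega \cdot \nabla_\theta)^j \qquad \text{or} \qquad v \cdot \nabla_\theta + c\, \omega \cdot \nabla_x ,
\]
with $\omega, v \perp \theta$, $|\omega| = 1$ and $(v,c) \neq 0$. Accordingly put $\ell(t) = (-t\, \omega \cdot \xi)^j$ or $\ell(t) = (c\omega - tv) \cdot \xi$. By \eqref{Admissible}, $\theta$ is not parallel to $\theta_0$. So we can fix $\xi \perp \theta$ such that $\xi \cdot \theta_0 \neq 0$ and $\ell$ is not the zero polynomial.

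Take $f(x') = \chi(x') e^{i\lambda \xi \cdot x'}$ with $\chi \in C_c^\infty(\Omega)$, and let $\lambda \to \infty$. By \eqref{System} with $\ts = \sigma$,
\[
\dot{R} = \dot{J} - T_\sigma(\sigma \dot{J}) - T_\sigma(Rf), \qquad (1 - K_\sigma)\dot{J} = P T_\sigma(Rf) + p_0 h .
\]
One integration by parts along the ray gives, for $|\alpha| \leq j$,
\[
|\partial_x^\alpha T_\sigma(Rf)(\cdot,\theta')| \leq C \lambda^j \min\big(1, (\lambda |\xi \cdot \theta'|)^{-1}\big).
\]
The function $h = -T_\sigma(Ef)(\cdot,\theta_0)$ obeys the same bound with $\theta' = \theta_0$. Integrating in $\theta'$ and using Proposition \ref{Forward}, we find $\|\dot{J}\|_{C^j} = o(\lambda^j)$. Hence $\dot{R} = -T_\sigma(Rf) + o(\lambda^j)$ in $C^j$.

Now $\int_0^\infty (\sigma R)(x - t\theta,\theta)\, dt = u(x,\theta) > 0$. So there is an interval of $t > 0$ on which $x - t\theta \in \Omega$ and $R(x - t\theta,\theta) \neq 0$. Choose $t_0$ in this interval such that $\ell(t_0) \neq 0$ and $x - t_0\theta$ lies on none of the other lines $x_i + \R\theta_i$. Let $\chi \geq 0$ be a bump function in a small ball about $x - t_0\theta$. Then $T_\sigma(Rf)$ vanishes near every point in \eqref{Relation} other than $(x,\theta)$. At that point, $L T_\sigma(Rf)$ is a nonzero constant times
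\[
(i\lambda)^j e^{i\lambda \xi \cdot x} \int_0^\infty \ell(t)\, e^{-\int_0^t \sigma(x - s\theta) ds} (\chi R)(x - t\theta,\theta)\, dt + O(\lambda^{j-1}).
\]
The integrand has one sign and is not identically zero. This contradicts \eqref{Relation}.
\end{proof}

\begin{prop}\label{Generic}
The complement of $\G$ has infinite codimension in the sense of Theorem \ref{Main}. In particular $\G$ is dense.
\end{prop}

\begin{proof}
Let $a$ range over a compact manifold $A$ of dimension $m$. After adding a small element of $\M$ which is positive in $\Omega$, we may assume that every $\sigma_a$ is positive in $\Omega$.

Choose admissible $\nu_1, \dots, \nu_{2m+1}$, any three of which are linearly independent. By compactness there is $\delta > 0$ such that, whenever $\theta_i \perp \nu_i$ for all $i$, each line $\R\theta_i$ makes an angle less than $\delta$ with at most one of the others. Some $m+1$ of these lines then make pairwise angles at least $\delta$.

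A coefficient outside $\G$ is degenerate for every $\nu_i$. It therefore produces a zero of one of finitely many product maps $(\Phi_{i_1}, \dots, \Phi_{i_{m+1}})$, in the compact set where the pairwise angles are at least $\delta$. Include $a$ among the variables of these maps. Each then has a target whose dimension exceeds that of its domain by one.

For the family $\sigma_a$, the zeros in question form a compact set on which all $x_i \in \Omega$. By Lemma \ref{Onto}, there are $f_1, \dots, f_l \in C_c^\infty(\Omega)$ such that, for the coefficients $\sigma_a + \sum t_i f_i$, the derivative in $t \in \R^l$ is surjective at all these zeros. By compactness this remains true at the zeros which occur for small $t$. These zeros thus lie in finitely many manifolds of dimension $l - 1$, whose projections to $\R^l$ have measure zero. For all other small $t$, the whole perturbed family lies in $\G$, and the total perturbation belongs to $\M$.
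\end{proof}

\subsection{A Supporting Plane}

The gradient condition involves the derivative of $W$ as $\theta$ tilts out of the plane $\nu^\perp$. The next lemma shows that at a suitable supporting plane, derivatives within the plane suffice.

\begin{lemma}\label{Plane}
Let $\sigma \in \G$, and let $F \subset \Ob$ be compact and nonempty. There is an admissible $\nu$ with the following properties.
\begin{itemize}
\item The function $x \cdot \nu$ attains its maximum over $F$ at a single point $x_*$.
\item The set $Z = \{\theta \perp \nu : r_+(x_*,\theta) = r_-(x_*,\theta) = 0\}$ is finite.
\item For $\theta \in Z$ and $\omega = \nu \times \theta$, we have at $(x_*,\theta)$
\begin{equation}\label{InPlane}
(\omega \cdot \nabla_\theta W, \ \theta \cdot \nabla_x W, \ \omega \cdot \nabla_x W) \neq 0.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be the nonempty open set of admissible vectors for which $\sigma$ is nondegenerate. For $\nu \in U$ and any $x_* \in \Ob$, the set $Z$ is finite by the finite order condition.

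Call $\nu \in U$ \emph{bad} if \eqref{InPlane} fails for some maximum point $x_*$ and some $\theta \in Z$. The bad set is closed in $U$. The support function of $F$ is convex, hence differentiable almost everywhere, so the maximum point is unique for almost every $\nu$. It is therefore enough to show that not every $\nu \in U$ is bad. Suppose that they all are.

Take $\nu' \in U$ and a large $L$, and let $x_0$ be a point of $F$ farthest from $-L\nu'$. Write $x_0 + L\nu' = \rho \nu_0$ with $|\nu_0| = 1$. Then $\nu_0 \in U$, and
\begin{equation}\label{Ball}
2\rho\, (x - x_0) \cdot \nu_0 + |x - x_0|^2 \leq 0 \quad \text{for } x \in F.
\end{equation}
Let $Z_0$ be the finite set associated with $(x_0,\nu_0)$. Choose a unit vector $v \perp \nu_0$ which is orthogonal to no element of $Z_0$.

Let $t_n \downarrow 0$, let $\nu_n$ be the unit vector along $\nu_0 + t_n v$, and let $(x_n,\theta_n)$ be a pair showing that $\nu_n$ is bad. We have $(x_n - x_0) \cdot (\nu_0 + t_n v) \geq 0$. Together with \eqref{Ball}, this gives
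\begin{equation}\label{Close}
|x_n - x_0| \leq 2\rho t_n, \qquad (x_n - x_0) \cdot \nu_0 = O(t_n^2).
\end{equation}
Along a subsequence $\theta_n \to \theta_* \in Z_0$, and \eqref{InPlane} fails at $(x_0,\theta_*)$ for $\nu_0$. So $\nabla_x W(x_0,\theta_*)$ is a multiple of $\nu_0$, and the gradient condition forces
\[
c = \nu_0 \cdot \nabla_\theta W(x_0,\theta_*) \neq 0.
\]

Put $\gamma(\alpha) = \theta_* \cos\alpha + (\nu_0 \times \theta_*) \sin\alpha$ and $G(\alpha) = W(x_0,\gamma(\alpha))$. Write $\theta_n = \gamma(\alpha_n) \cos\beta_n + \nu_0 \sin\beta_n$, with $\alpha_n, \beta_n \to 0$. Since $\theta_n \perp \nu_n$,
\[
\beta_n = -t_n\, v \cdot \theta_* + o(t_n).
\]
The triple $(x_n, \theta_n, \nu_n \times \theta_n)$ is within $O(t_n)$ of $(x_0, \gamma(\alpha_n), \gamma'(\alpha_n))$. The first entry of \eqref{InPlane} vanishes at the former, so $G'(\alpha_n) = O(t_n)$. Since $G$ has a zero of finite order at $0$, we have $|G(\alpha)| \leq C |\alpha G'(\alpha)|$ near $0$. Thus $G(\alpha_n) = o(t_n)$. Expanding $W$ about $(x_0,\gamma(\alpha_n))$ and using \eqref{Close},
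\begin{align*}
0 = W(x_n,\theta_n) &= G(\alpha_n) + \nabla_x W(x_0,\theta_*) \cdot (x_n - x_0) + c\beta_n + o(t_n) \\
&= -c\, t_n\, v \cdot \theta_* + o(t_n).
\end{align*}
This contradicts the choice of $v$.
\end{proof}

\section{Half-Space and Planar Estimates}

Inverting a transform whose weight vanishes costs one derivative within the plane. We first show that multiple scattering gains this derivative back, with a constant which need not be small. We then prove a planar result which tolerates any such constant.

Fix an admissible $\nu$, and use orthonormal coordinates $x = (y,z) \in \R^2 \times \R$ with $z = x \cdot \nu$. Let $\Lambda = (1 - \Delta_y)^{1/2}$, and for integers $k \geq 0$ and real $\tau \geq 0$ put
\[
\|\varphi\|_{k,\tau} = \|e^{\tau z} \Lambda^k \varphi\|_{L^2(\R^3)}.
\]
We treat functions of $(x,\theta)$ as functions of $x$ with values in $\mathcal{H} = H^2(S^2) \subset C(S^2)$. In this section and in Section 5.1, \emph{constants $C$ are independent of both $k$ and $\tau$}, while constants $C_k$ may depend on $k$.

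\subsection{Multiple Scattering}

We begin with a one-sided velocity averaging estimate; compare \cite{GLPS}.

\begin{lemma}\label{Averaging}
Let $F \in C_c^\infty(\R^3 \times \R^3 \times S^2; \mathcal{H})$, and
\[
\mathcal{K}\varphi(x) = \int_{\omega \cdot \nu > 0} \int_0^\infty F(x, x + t\omega, \omega)\, \varphi(x + t\omega)\, dt\, d\omega .
\]
Then for $k \geq 1$, $\tau \geq 0$ and $\varphi \in C_c^\infty(\R^3)$,
\[
\|\mathcal{K}\varphi\|_{k+1,\tau} \leq C \|\varphi\|_{k,\tau} + C_k \|\varphi\|_{k-1,\tau}.
\]
\end{lemma}

\begin{proof}
First replace $F$ by $e^{-t} F_0(\omega)$, and call the resulting operator $\mathcal{K}_0$. Then $e^{\tau z} \mathcal{K}_0 e^{-\tau z}$ is the Fourier multiplier
\[
m(\xi) = \int_{\omega \cdot \nu > 0} \frac{F_0(\omega)\, d\omega}{1 + \tau\, \omega \cdot \nu - i\, \omega \cdot \xi}, \qquad \xi = (\eta,\zeta) \in \R^2 \times \R.
\]
Clearly $|m| \leq 2\pi \|F_0\|_\infty$. For $\eta \neq 0$, write $\omega = (\rho\cos\alpha, \rho\sin\alpha, v)$, where $\rho = \sqrt{1 - v^2}$ and $\alpha$ is measured from $\eta$. Then $d\omega = d\alpha\, dv$, and the denominator is
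\[
-i\rho|\eta| (\cos\alpha - c), \qquad c = \frac{-v\zeta - i(1 + \tau v)}{\rho |\eta|}.
\]
Since $c \notin [-1,1]$, the residue theorem gives, for every integer $n$,
\[
\Big| \int_0^{2\pi} \frac{e^{in\alpha}\, d\alpha}{\cos\alpha - c} \Big| \leq \frac{2\pi}{|c^2 - 1|^{1/2}}.
\]
With $L = |\xi|/|\eta| \geq 1$, we have $\rho^2 |c^2 - 1| \geq \rho^2 |(\operatorname{Re} c)^2 - 1| = |L^2 v^2 - 1|$. Expanding $F_0$ in a Fourier series in $\alpha$, we get
\[
|m(\xi)| \leq \frac{C \|F_0\|_{C^2}}{|\eta|} \int_0^1 \frac{dv}{|L^2 v^2 - 1|^{1/2}} .
\]
The last integral equals $(\pi/2 + \operatorname{arccosh} L)/L$, which is bounded. Hence for every $j$,
\begin{equation}\label{Multiplier}
\|\mathcal{K}_0 \varphi\|_{j+1,\tau} \leq C \|F_0\|_{C^2} \|\varphi\|_{j,\tau}.
\end{equation}

In general, use Fourier inversion to write
\[
F(x,x',\omega)\, e^{\omega \cdot (x' - x)} = \iint e^{i a \cdot x} e^{i b \cdot x'} F_{ab}(\omega)\, da\, db,
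\]
where $\|F_{ab}\|_{C^2}$ decreases rapidly in $(a,b)$. Then $\mathcal{K} = \iint e^{ia \cdot x} \mathcal{K}_{ab}\, e^{ib \cdot x}\, da\, db$, with each $\mathcal{K}_{ab}$ of the type just treated. The inequality $\langle \eta + \eta' \rangle \leq \langle \eta \rangle + |\eta'|$, where $\langle \eta \rangle = (1 + |\eta|^2)^{1/2}$, gives
\[
\|e^{ia \cdot x} \varphi\|_{j,\tau} \leq \|\varphi\|_{j,\tau} + C_j \langle a \rangle^j \|\varphi\|_{j-1,\tau} \quad \text{for } j \geq 1.
\]
Combining this with \eqref{Multiplier} and integrating in $(a,b)$ proves the lemma.
\end{proof}

\begin{prop}\label{Remainders}
Let $f$ be smooth and supported in $\Ob$, and define $g$, $q$, $S$ by \eqref{System} and \eqref{Source}. Suppose $\X S = 0$ for $\theta \cdot \nu \geq 0$. Then for each $k \geq 1$ and all sufficiently large $\tau$,
\[
\|g\|_{k,\tau} \leq C_k \tau^{-1} \|f\|_{k,\tau}, \qquad \|q\|_{k+1,\tau} \leq C \|f\|_{k,\tau} + C_k \|f\|_{k-1,\tau}.
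\]
\end{prop}

\begin{proof}
Replacing $\varphi$ by $\varphi(\cdot + t\omega)$ multiplies $\|\varphi\|_{k,\tau}$ by $e^{-\tau t\, \omega \cdot \nu}$. The first estimate follows from this, the inequality $\theta_0 \cdot \nu < 0$, and the formula
\[
g(x) = -\frac{\ts(x)}{\mu(x,\theta_0)} \int_0^\infty (\mu E f)(x - t\theta_0, \theta_0)\, dt.
\]

For $\omega \cdot \nu > 0$, equation \eqref{WFormula} and the hypothesis on $\X S$ give
\[
\mu w(x,\pm\omega) = \mp \int_0^\infty S(x + t\omega, \pm\omega)\, dt .
\]
Thus in every direction, $w$ is determined by the values of $S$ above $x$. It follows that
\[
q(x) = \sum_\pm \int_{\omega \cdot \nu > 0} \int_0^\infty F_\pm(x,\omega)\, S(x + t\omega, \pm\omega)\, dt\, d\omega,
\]
where $F_\pm(x,\omega) = \mp \ts(x) \mu(x,\cdot) p(x,\cdot,\pm\omega)/\mu(x,\pm\omega)$ is smooth, compactly supported and $\mathcal{H}$-valued.

Insert the three terms of $S$. The contribution of $q$ has $\|\cdot\|_{k+1,\tau}$ norm at most
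\[
C_k \|q\|_{k+1,\tau} \int_{\omega \cdot \nu > 0} \int_0^{\operatorname{diam}\Omega} e^{-\tau t\, \omega \cdot \nu}\, dt\, d\omega .
\]
For large $\tau$ this is at most $\frac12 \|q\|_{k+1,\tau}$, and it can be absorbed. Lemma \ref{Averaging} applies to the contributions of $f$ and $g$, after inserting a cutoff equal to one on $\Ob$. The first estimate then finishes the proof.
\end{proof}

\subsection{Small Supports in the Plane}

All pseudodifferential operators here are classical, with symbol estimates uniform in $y \in \R^2$. We write $\|\varphi\|_{H^k} = \|\Lambda^k \varphi\|_{L^2(\R^2)}$.

We recall the microlocal defect measures of G\'erard \cite{Ger} and Tartar \cite{Tar}. If $v_n \to 0$ weakly in $L^2(\R^2)$, then there are a subsequence and a nonnegative measure $\m$ on $\R^2 \times S^1$ such that
\begin{equation}\label{Defect}
\langle B v_n, v_n \rangle \to \int b\, d\m
\end{equation}
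for every operator $B$ of order zero with compactly supported kernel and principal symbol $b$.

Suppose that $f_n \in C_c^\infty(\R^2)$ have supports shrinking to the origin, and $\|f_n\|_{H^k} = 1$ with $k \geq 1$. Put $v_n = \Lambda^k f_n$. Poincar\'e's inequality gives $\|f_n\|_{H^{k-1}} \to 0$, so $v_n \to 0$ weakly. If $\chi \in C_c^\infty$ equals one near the origin, then for large $n$ we have $(1 - \chi) v_n = [\Lambda^k,\chi] f_n$, which tends to zero in $L^2$. Hence $\m$ is a probability measure on $\{0\} \times S^1$, and \eqref{Defect} holds for all $B$ of order zero. In particular, if $\|A f_n\|_{H^k} \to 0$ for an operator $A$ of order zero, then its principal symbol vanishes on $\operatorname{supp} \m$.

The next proof combines H\"ormander's commutator argument for small supports \cite{Hor} with the principle behind Melrose's radial point estimates \cite{Mel}, that a high Sobolev index dominates terms of lower order.

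\begin{lemma}\label{Planar}
Let $A_z^\pm$ be operators of order zero whose symbols depend continuously on $z$, with real principal symbols $a_z^\pm$. Suppose that
\[
Z = \{\eta \in S^1 : a_0^+(0,\eta) = a_0^-(0,\eta) = 0\}
\]
is finite, and that $d(a_0^+ - a_0^-) \neq 0$ on $\{0\} \times Z$. Then for every $M$ there is $k \geq 2$ for which the following is impossible: $z_n \to 0$, the supports of $f_n \in C_c^\infty(\R^2)$ shrink to the origin, and
\[
\|f_n\|_{H^k} = 1, \qquad \|A_{z_n}^\pm f_n\|_{H^k} \to 0, \qquad \|(A_{z_n}^+ - A_{z_n}^-) f_n\|_{H^{k+1}} \leq M.
\]
\end{lemma}

\begin{proof}
Suppose such sequences exist for some $k$, and form $v_n$ and $\m$ as above. Then $\m$ is carried by $\{0\} \times Z$. So $Z$ is nonempty, and some point $(0,\eta_*)$ has mass $m_* \geq 1/|Z|$.

Let $L_k = \Lambda^{k+1} (A_z^+ - A_z^-) \Lambda^{-k}$, so that $\|L_k v_n\| \leq M$ for $z = z_n$. This operator has the real principal symbol $\ell = |\eta| (a^+ - a^-)$. Since $L_k = L_0 + [\Lambda^k, L_0]\Lambda^{-k}$, the operator $(L_k - L_k^*)/i$ has order zero and principal symbol
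\[
\rho - 2k\kappa, \qquad \kappa = |\eta|^{-2}\, \eta \cdot \nabla_y \ell,
\]
where $\rho$ does not depend on $k$.

Let $B$ be self-adjoint of order zero, with principal symbol $b$. Then
\[
|\langle (B L_k - L_k^* B) v_n, v_n \rangle| \leq 2M \|B v_n\|.
\]
Write $B L_k - L_k^* B = [B, L_k] + (L_k - L_k^*) B$ and let $n \to \infty$. With all symbols taken at $z = 0$, we get
\begin{equation}\label{Commutator}
\Big| \int \big( \nabla_\eta \ell \cdot \nabla_y b - \nabla_y \ell \cdot \nabla_\eta b + (\rho - 2k\kappa) b \big)\, d\m \Big| \leq 2M \Big( \int b^2\, d\m \Big)^{1/2}.
\end{equation}

Let $\chi$ be a cutoff, homogeneous of degree zero in $\eta$, which equals one near $(0,\eta_*)$ and vanishes near the rest of $\{0\} \times Z$. The symbols $b = y_1 \chi$, $y_2 \chi$ and $\chi\, \eta_*^\perp \cdot \eta/|\eta|$ vanish on $\operatorname{supp} \m$. For these, \eqref{Commutator} gives
\[
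\nabla_\eta \ell = 0 \quad \text{and} \quad \eta_*^\perp \cdot \nabla_y \ell = 0 \quad \text{at } (0,\eta_*).
\]
Since $d\ell \neq 0$ there, $\kappa(0,\eta_*) \neq 0$. Now the choice $b = \chi$ gives
\[
2k\, |\kappa(0,\eta_*)| \leq |\rho(0,\eta_*)| + 2M |Z|^{1/2}.
\]
The function $\kappa$ takes only finitely many nonzero values on $\{0\} \times Z$, so this fails for large $k$.
\end{proof}

\section{Uniqueness and Stability}

\subsection{Proofs of Theorems \ref{Main} and \ref{Colours}}

We prove uniqueness for the linear system, since this form is also needed for stability.

\begin{prop}\label{Linear}
Let $\sigma \in \G$ and $\ts \in \M$. Let $f$ be smooth and supported in $\Ob$, and define $S$ by \eqref{System} and \eqref{Source}. If $\X S = 0$ for $\theta \in V$, then $f = 0$.
\end{prop}

\begin{proof}
Suppose $f \neq 0$, and apply Lemma \ref{Plane} to $F = \operatorname{supp} f$. Use the coordinates of Section 4, with $x_*$ as the origin. Then $f = 0$ for $z > 0$, and the supports of $f_z = f(\cdot,z)$ shrink to the origin as $z \to 0$.

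Fix $k \geq 2$, and consider the probability measures
\[
d\pi_\tau = \|f\|_{k,\tau}^{-2}\, e^{2\tau z} \|f_z\|_{H^k}^2\, dz.
\]
Since $0 \in \operatorname{supp} f$, they concentrate at $z = 0$ as $\tau \to \infty$. Poincar\'e's inequality on the slices then gives $\|f\|_{k-1,\tau} = o(\|f\|_{k,\tau})$. Applying Proposition \ref{Remainders} with $k$ and with $k - 1$, we obtain for large $\tau$
\begin{equation}\label{Small}
\|g\|_{k,\tau} + \|q\|_{k,\tau} = o(\|f\|_{k,\tau}), \qquad \|q\|_{k+1,\tau} \leq C \|f\|_{k,\tau}.
\end{equation}

Next we use the lines which lie in the slices. Let $\vartheta(\eta) = (\eta^\perp/|\eta|, 0)$. The integrals of $S$ vanish on all lines with direction $\pm\vartheta(\eta)$, so
\begin{equation}\label{Slice}
\int_{\R^2} e^{-iy \cdot \eta} S(y, z, \pm\vartheta(\eta))\, dy = 0.
\end{equation}
Take $\chi_0 \in C_c^\infty(\R^3)$ equal to one near $\Ob$, and a smooth $\chi_1(\eta)$ which is zero near the origin and one for $|\eta| \geq 1$. For smooth $c(x,\theta)$, define operators on each slice by
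\[
(\operatorname{Op}_\pm(c)\varphi)^{\wedge}(\eta) = \chi_1(\eta) \int e^{-iy \cdot \eta} (\chi_0 c)(y, z, \pm\vartheta(\eta))\, \varphi(y)\, dy.
\]
They have order zero and principal symbols $(\chi_0 c)(y,z,\pm\vartheta(\eta))$. Equation \eqref{Slice} becomes
\[
\operatorname{Op}_\pm(\mu R) f + \operatorname{Op}_\pm(\mu p_0) g + Q_\pm = 0,
\]
where $\hat{Q}_\pm(\eta,z) = \chi_1(\eta)\, \hat{q}(\eta, z, \pm\vartheta(\eta))$. Since $\mathcal{H} \subset C(S^2)$, we have $\|Q_\pm\|_{j,\tau} \leq C \|q\|_{j,\tau}$ for all $j$.

Apply $G^\pm = \operatorname{Op}_\pm(1/(\mu p_0))$, and set $A^\pm = G^\pm \operatorname{Op}_\pm(\mu R)$. Since $\chi_0^2 g = g$, we get
\[
A^\pm f = -g - D^\pm g - G^\pm Q_\pm,
\]
with $D^\pm$ of order $-1$. The term $g$ cancels when the two equations are subtracted. Commuting $G^\pm$ with $\Lambda^{k+1}$, we find
\[
\|(A^+ - A^-) f\|_{k+1,\tau} \leq C \|q\|_{k+1,\tau} + C_k (\|q\|_{k,\tau} + \|g\|_{k,\tau}).
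\]
So by \eqref{Small} there is $M_0$, independent of $k$, such that for large $\tau$
\begin{equation}\label{Final}
\|A^\pm f\|_{k,\tau} = o(\|f\|_{k,\tau}), \qquad \|(A^+ - A^-) f\|_{k+1,\tau} \leq M_0 \|f\|_{k,\tau}.
\end{equation}

Near $\Ob$, the principal symbols of $A^\pm$ are $r_\pm(y,z,\vartheta(\eta))$, and their difference is $W(y,z,\vartheta(\eta))$. By Lemma \ref{Plane}, the hypotheses of Lemma \ref{Planar} hold. Choose $k$ from that lemma, with $M = 2M_0$.

By \eqref{Final} and Chebyshev's inequality, the set of $z$ for which
\[
\|(A_z^+ - A_z^-) f_z\|_{H^{k+1}} \leq M \|f_z\|_{H^k}
\]
has $\pi_\tau$-measure at least $3/4$. Moreover $|z|$ and $\|A_z^\pm f_z\|_{H^k}/\|f_z\|_{H^k}$ tend to zero in $\pi_\tau$-probability. We can therefore choose $z_n \to 0$ such that the normalized slices $f_{z_n}/\|f_{z_n}\|_{H^k}$ form a sequence which Lemma \ref{Planar} forbids.
\end{proof}

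Theorem \ref{Main} follows from Proposition \ref{Linear}, identity \eqref{Data}, and Proposition \ref{Generic}.

For Theorem \ref{Colours}, we use analytic dependence on a parameter to remove the common zeros of the weights. This idea is due to Alberti and to Alberti and Capdeboscq \cite{Alb, AlbCap}, in the setting of hybrid imaging.

\begin{proof}[Proof of Theorem \ref{Colours}]
Fix an admissible $\nu'$, and let $R(x,\theta;c)$ be the weight for $c\sigma$, restricted to $\theta \perp \nu'$. By Proposition \ref{Forward}, it is smooth in all variables and analytic in $c \in [0,\infty)$. At $c = 0$ it equals $p_0 > 0$. So at each of its zeros there is $l \geq 0$ with $\partial_c^l R = 0$ and $\partial_c^{l+1} R \neq 0$.

By the implicit function theorem, the zero set lies in countably many smooth graphs $c = \gamma(x,\theta)$. Hence the points $(c_1, \dots, c_5)$ for which the five weights have a common zero lie in countably many smooth images of four-dimensional manifolds. They form a null set.

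Take $(c_1, \dots, c_5)$ outside this set, and suppose $f = \ts - \sigma \neq 0$. Choose an admissible $\nu$ near $\nu'$ such that $x \cdot \nu$ has a single maximum point on $\operatorname{supp} f$, and the weights have no common zero with $x \in \Ob$ and $\theta \perp \nu$. The derivation of \eqref{Final} did not use nondegeneracy, so it applies to all five pairs $(c_j\sigma, c_j\ts)$ with $k = 2$. As before, we obtain one sequence of normalized slices on which all five operators $A^+$ tend to zero in $H^2$. Its defect measure is a probability measure carried by the common zeros of the weights, which is a contradiction.
\end{proof}

\subsection{Lipschitz Stability}

Let $\psi \in C^\infty(S^2)$ be real, and nonzero exactly on $V$. We measure the data in $H^{1/2}$ of the manifold of lines, as one does for the ordinary X-ray transform.

\begin{theorem}\label{Stability}
Let $\sigma \in \G$, and let $\M_0 \subset \M$ be bounded in $C^\infty$. There is a constant $C$ such that
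\[
\|\ts - \sigma\|_{L^2} \leq C \|\psi\, (I_{\ts} - I_\sigma)\|_{H^{1/2}} \quad \text{for all } \ts \in \M_0.
\]
\end{theorem}

The proof is by compactness, and gives no control of $C$ for thick clouds, where computations show poor conditioning \cite{Lov}. It uses the following standard facts \cite{FSU, SteUhl}. For smooth compactly supported $F$, the operator
\begin{equation}\label{PDO}
\varphi \mapsto \int_{S^2} \int_0^\infty F(x, x - t\theta, \theta)\, \varphi(x - t\theta)\, dt\, d\theta
\end{equation}
is pseudodifferential of order $-1$ on $\R^3$. Its norm from $H^a$ to $H^{a+1}$ is controlled by finitely many derivatives of $F$. If $t$ runs over $\R$ instead, the principal symbol is $2\pi |\xi|^{-1} \int_{\theta \perp \xi} F(x,x,\theta)\, d\theta$. Finally, the adjoint of a smoothly weighted X-ray transform maps $H^{1/2}_{\mathrm{comp}}$ continuously to $H^1_{\mathrm{loc}}$.

\begin{proof}
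We first derive three properties of a solution of \eqref{System} and \eqref{Source} with $f, q \in L^2$.

\emph{The scattering term.} Let $Y^a = \bigcap_N H^a(\R^3; H^N(S^2))$. Since $P$ is smoothing in $\theta$, we have $q \in Y^0$. Substitute \eqref{WFormula} into $q = \mu\ts Pw$, and expand the $q$ on the right in spherical harmonics. Each term has the form \eqref{PDO}, with a norm growing polynomially in the degree. Hence, with corresponding bounds,
\begin{equation}\label{Gain}
f, g \in H^a \text{ and } q \in Y^a \quad \Longrightarrow \quad q \in Y^{a+1}.
\end{equation}

\emph{The leading term.} Consider $\int_{S^2} \psi^2 \mu R\, \X S\, d\theta$. The operator which acts on $f$ in this expression has principal symbol
\[
2\pi |\xi|^{-1} \int_{\theta \perp \xi} \psi^2 \mu^2 R^2\, d\theta.
\]
This is positive on $\Ob$. To see this, let $\sigma$ be nondegenerate for the admissible vector $\nu$. The great circle $\xi^\perp$ contains a pair $\pm\theta \perp \nu$, near which $\psi \neq 0$. By the finite order condition, $R(x,\cdot)$ cannot vanish identically on this circle near both points. Applying a parametrix, we obtain
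\begin{equation}\label{Parametrix}
f + Bg = B_{-1} f + B' q + B''(\psi \X S).
\end{equation}
Here $B$ and $B_{-1}$ have orders $0$ and $-1$ and compactly supported kernels. The maps $B' : Y^a \to H^a$ and $B'' : H^{1/2}_{\mathrm{comp}} \to L^2$ are continuous.

\emph{The shadowing term.} For $M > 0$, the function $h_M = e^{-M x \cdot \theta_0} h$ lies in $L^2(\R^3)$. Put $D = \ts - E B \ts$. The first equation of \eqref{System} gives
\begin{equation}\label{Shadow}
(\theta_0 \cdot \nabla + M + D) h_M = -e^{-M x \cdot \theta_0} E (f + Bg) + D_M h_M,
\end{equation}
where $D_M = D - e^{-M x \cdot \theta_0} D e^{M x \cdot \theta_0}$ has order $-1$ and a compactly supported kernel. The inverse of $\theta_0 \cdot \nabla + M$ has norm at most $1/M$ on every Sobolev space. So, given $a$, the operator on the left of \eqref{Shadow} has an inverse which is bounded on both $L^2$ and $H^a$ once $M$ is large.

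Now suppose that the theorem fails along a sequence $\ts_n \in \M_0$. We may assume that $\ts_n \to \ts$ in $C^\infty$. Rescale the corresponding solutions of \eqref{System} so that $\|f_n\|_{L^2} + \|q_n\|_{L^2} = 1$. By \eqref{Data}, $\psi \X S_n \to 0$ in $H^{1/2}$. By \eqref{Gain}, the $q_n$ are bounded in $Y^1$. After passing to a subsequence, $q_n \to q$ in $Y^0$, while $f_n$, $g_n$ and $h_{n,M}$ converge weakly in $L^2$. The limit solves \eqref{System} and \eqref{Source}, with $\psi \X S = 0$.

This limit is smooth. Indeed, suppose that $f \in H^a$ and $q \in Y^a$. Then $g, h_M \in H^a$ by \eqref{System}, and $q \in Y^{a+1}$ by \eqref{Gain}. So $f + Bg \in H^{a+1}$ by \eqref{Parametrix}. Now \eqref{Shadow} gives $g \in H^{a+1}$, and hence $f \in H^{a+1}$. Proposition \ref{Linear} therefore applies and shows that $f = 0$. It follows that $h$, $g$ and $q$ vanish too.

Since $\ts_n \to \ts$, the $n$th solution satisfies \eqref{Parametrix} and \eqref{Shadow}, with the operators belonging to $\ts$, up to errors which tend to zero in $L^2$. The operators $B_{-1}$ and $D_M$ are compact. So \eqref{Parametrix} gives $f_n + B g_n \to 0$ in $L^2$, and then \eqref{Shadow} gives $g_n \to 0$. Thus $f_n \to 0$ and $q_n \to 0$ in $L^2$, which contradicts the normalization.
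\end{proof}

\end{document}
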